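\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\qm}{QM}

\title[The optimal order of certificates for polytope containment]
{The Optimal Order of Sum of Squares Certificates for Containment of
$\mathcal{H}$-polytopes in $\mathcal{V}$-polytopes}
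\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Containment of an $\HH$-polytope $P$ in a $\VV$-polytope $Q$ in $\R^d$ can be
decided by maximizing a bilinear function over $P\times Q^\circ$. Kellner and
Theobald proved that the sum of squares hierarchy for this program terminates
if there are only finitely many optimal solutions, and they asked for degree
bounds.

We show that their hypothesis is also necessary, and we determine the
worst-case number of steps up to an absolute constant. It is
$\Theta(d/\gamma)$, where $\gamma$ is the normalized rate at which the
objective decreases away from the optimal vertices. The upper bound does not
depend on the numbers of facets, vertices or optimal solutions, and it holds
for all quadratic programs with sharp minima over full-dimensional polytopes.
Without any hypothesis on the optimal solutions, the worst-case relative error
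of step $t\ge d$ is $\Theta(d^2/t^2)$.
\end{abstract}

\maketitle

\section{Introduction}

An $\HH$-polytope is a polytope given by linear inequalities, and a
$\VV$-polytope is a polytope given as the convex hull of a list of points.
Freund and Orlin~\cite{FO} proved that the following problem is
co-NP-complete.

\medskip
\noindent
{\sc Polytope containment}:\\
{\bf Input:} A rational $\HH$-polytope $P$ and a rational $\VV$-polytope $Q$
in $\R^d$.\\
{\bf Task:} Determine if $P$ is a subset of $Q$.
\medskip

We assume throughout that $P$ is full-dimensional and that $0\in\inter Q$. The
points defining $Q$ give an $\HH$-representation of the polar $Q^\circ$, and
$P\subseteq Q$ is equivalent to $\mu^*\le1$, where
\begin{equation}\label{eq:bil}
  \mu^*=\max\{x^Tz \mid (x,z)\in P\times Q^\circ\}.
\end{equation}
Kellner and Theobald~\cite{KT} applied Lasserre's hierarchy~\cite{Las} to this
program. Its $t$-th step is the semidefinite program
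\[
  \mu(t)=\inf\{\mu \mid \mu-x^Tz\in\qm_t(P\times Q^\circ)\},\qquad t\ge2,
\]
where $\qm_t$ is the quadratic module of the linear constraints, truncated at
degree $2t$. The step \emph{certifies containment} if $\mu(t)\le1$. Let
\[
  \tau(P,Q)=\inf\{t\ge 2\mid \mu(t)=\mu^*\}
\]
be the first exact step. The main result of that paper
\cite[Theorem~4.3]{KT} says that $\tau(P,Q)<\infty$ if~\eqref{eq:bil} has
finitely many optimal solutions. Its proof rests on Marshall's boundary Hessian
condition~\cite{Mar} (see also Nie~\cite{Nie}) and gives no bound on $\tau$.
Finding degree bounds is posed as an open question in~\cite[Section~5]{KT}.

We answer it in terms of a single number, the \emph{sharpness}
$\gamma=\gamma(P,Q)$. Scale the objective to have a range of length one, and
measure distances in the norm whose unit ball is the difference body of
$P\times Q^\circ$. Then $\gamma$ is the largest constant such that every
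feasible point falls short of the optimum by at least $\gamma$ times its
distance from the nearest optimal vertex.

\medskip
\noindent{\bf Our contributions:}

1. The hierarchy terminates \emph{if and only if}~\eqref{eq:bil} has finitely
many optimal solutions, which is the case exactly if $\gamma>0$. Then
\[
  \tau(P,Q)\le C\,d/\gamma
\]
with an absolute constant $C$ (Theorem~\ref{thm:main}). This is our main
result. The bound extends to quadratic programs (Theorem~\ref{thm:quad}).

2. The bound is optimal in $d$ and $\gamma$ simultaneously. For every $d\ge2$
and $0<\gamma_0\le1/16$ there is an instance with $\gamma\ge\gamma_0$ and
$\tau\ge d/(64\gamma_0)$ (Theorem~\ref{thm:lower}).

3. For every instance the relative error of step $t$ is at most $Cd^2/t^2$
(Theorem~\ref{thm:rate}). For $t\ge d\ge 2$ this is optimal as well.

\medskip

The order of finite convergence has recently been studied for general
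polynomial programs. Kriel and Schweighofer~\cite{KS} proved the existence of
degree bounds for polynomials with interior zeros, and Baldi and
Ko\v{c}vara~\cite{BK} conjecture such bounds under the boundary Hessian
condition, for a fixed system of constraints. The closest result we know of is
in the preprint~\cite{QB}. It bounds the exact order explicitly in terms of
{\L}ojasiewicz data and further quantitative parameters. It assumes strict
complementarity, second order sufficiency and linear independence of the active
constraints; the last condition fails at non-simple vertices. Our setting is
more special. In return, the bound is uniform over all polytopes in all
dimensions and has a matching lower bound.

Optimal asymptotic error rates were obtained in~\cite{BGH,ZG}. For instance,
\cite{BGH} gives $O(t^{-4})$ under linear independence of the active
constraints. The constants there depend on the constraints, so these rates
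neither imply nor contradict our uniform bounds. Rates for a different
hierarchy over convex bodies are proved in~\cite{ZKSP}.

Several of our tools have earlier sources. Rounding a moment functional by
reweighting it with a square goes back to Barak, Kelner, Kothari and
Steurer~\cite{BKS1,BKS2}. Polynomial kernels are a standard way to analyze the
hierarchy; see~\cite{FF} and, for squared kernels, \cite{GKV}. Our passage from
local to global certificates is a quantitative counterpart of the local-global
principles of Scheiderer~\cite{Sch} and Marshall~\cite{Mar}. The main new tool
is Lemma~\ref{lem:round}. It samples a reweighting according to the
\emph{square} of its mass, which lets us work in an arbitrary norm without
passing to an ellipsoid.

Section~\ref{se:prelim} collects rules for computing with certificates, and
Section~\ref{se:sharp} treats the geometry of sharp optima. The results on the
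hierarchy are proved in Section~\ref{se:sos}. Some remaining problems are
stated in Section~\ref{se:open}.

\section{Preliminaries}\label{se:prelim}

The constants $C,c_1,c_2,c_3$ and those hidden in $O(\cdot)$ are absolute. We
make no attempt to keep them small.

Let $K\subseteq\R^n$ be a full-dimensional polytope, defined by affine
inequalities $g_i(p)\ge0$ in the variables $p\in\R^n$. The cone $\qm_t(K)$
consists of all polynomials $\sigma_0+\sum_i\sigma_ig_i$ in which the
$\sigma_i$ are sums of squares (sos) and each summand has degree at most $2t$.
It is closed, since integration over $K$ bounds the Gram matrices of the
summands (see also~\cite{Lau}). We write
\[
  F\preceq G\ \text{ \emph{at order} } t\qquad\text{if}\qquad G-F\in\qm_t(K),
\]
and $|F|\preceq G$ stands for $\pm F\preceq G$. Adding any number of relations
does not raise the order, and multiplication by $q^2$ raises it by $\deg q$. By
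Farkas' lemma, affine inequalities valid on $K$ hold at order~$1$.

A \emph{state of order $t$} is a linear functional $L$ on the polynomials of
degree at most $2t$ that is nonnegative on $\qm_t(K)$, positive on nonzero
squares, and satisfies $L(1)=1$. Such a polynomial $F$ lies in $\qm_t(K)$ if
and only if $L(F)\ge0$ for all states of order $t$. Indeed, a separating
functional becomes a state after adding a small multiple of the integral over
$K$ and normalizing.

The \emph{mean} $\bar p=L(p)$ of a state lies in $K$. We put
$\|q\|_L=L(q^2)^{1/2}$. The Cauchy--Schwarz inequality holds, and so does
$L(F^{2j})\ge L(F)^{2j}$, because nonnegative univariate polynomials are sos.
For $q\neq0$, the \emph{reweighting} $L^q(F)=L(q^2F)/L(q^2)$ is a state of
order $t-\deg q$.

\begin{lemma}\label{lem:calc}
Let $a<b$ and $a\preceq F\preceq b$ at order $t$. If the univariate polynomial
$h$ is nonnegative on $[a,b]$, then $h(F)\succeq0$ at order
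$t+\lfloor\frac12\deg h\rfloor\deg F$.
\end{lemma}

\begin{proof}
By the Markov--Luk\'acs theorem, $h(s)=(s-a)\sigma_1(s)+(b-s)\sigma_2(s)$ with
sos polynomials $\sigma_i$ of degree at most $\deg h$. Substitute $s=F$.
\end{proof}

In particular, $|F|\preceq c$ implies $F^2\preceq c^2$, and hence
$\|Fq\|_L\le c\|q\|_L$. We use these rules freely. In a proof of a relation at
order $O(D)$, all polynomials will have degree $O(D)$, and the order of the
states is understood to be a sufficiently large absolute multiple of $D$.

Let $\|\cdot\|$ be the norm with unit ball $K-K$, and let $\|\cdot\|_*$ be its
dual. We call a polynomial $f$ of degree at most two \emph{normalized} if
$0\le f\le\frac18$ on $K$. Let $B$ be the symmetric bilinear form of its
quadratic part. The identity
$B(p-p',p-p')=2f(p)+2f(p')-4f(\frac{p+p'}2)$ gives
$|B(\xi,\xi)|\le\frac12\|\xi\|^2$. By polarization and expansion in an Auerbach
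basis,
\begin{equation}\label{eq:B}
  |B(\xi,\xi')|\le\|\xi\|\,\|\xi'\|\qquad\text{and}\qquad
  B(\xi,\xi')=\sum_{l=1}^n\alpha_l(\xi)\alpha_l'(\xi')
\end{equation}
with linear forms $\alpha_l,\alpha_l'$ of dual norm at most $1$.

For $r\in\{1,3,9,27,\dots\}$ define the Fej\'er polynomial $k_r$ by
\[
  k_r(\sin^2\varphi)=\Big(\frac{\sin r\varphi}{r\sin\varphi}\Big)^2 .
\]
It is the square of a real polynomial, has degree $r-1$, and $k_r(0)=1$.

\begin{lemma}\label{lem:fejer}
\begin{enumerate}
\item On $[0,1]$ we have $0\le k_r\le1$, $\,r^2s\,k_r(s)\le1$ and
  $|k_r'|\le r^2$. In particular, $k_r(s)\ge1-r^2s$ there.
\item $k_{3r}(s)=k_r(s)\big(1-\frac43r^2s\,k_r(s)\big)^2$.
\item Let $r\ge3$. Then $k_r(s)\le(1+r^2s/11)^{-1}$ for $0\le s\le1$, and
  $k_r(s)\ge1+r^2|s|/11$ for $s\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $|\sin r\varphi|\le\min(1,r|\sin\varphi|)$ and Markov's
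inequality for derivatives. Part (2) is the triple angle formula. For (3), put
$y=r^2s\,k_r(s)$. On $[0,1]$, part (2) gives $k_{3r}\le1-\frac89y$ and
$r^2s\,k_{3r}\le y$, so $(1+\frac89r^2s)k_{3r}\le1$. For $s\le0$, induction
gives $k_r\ge1$. Hence $y\le r^2s$ and $k_{3r}\ge1+\frac83r^2|s|$.
\end{proof}

\section{The sharpness of the bilinear problem}\label{se:sharp}

For the containment problem, take $K=P\times Q^\circ$, $n=2d$ and $p=(x,z)$.
Let $\mu_*$ be the minimum of $x^Tz$ on $K$, and put
\[
  f_0(x,z)=\frac{\mu^*-x^Tz}{\mu^*-\mu_*}.
\]
Let $\ZZ$ be the nonempty set of \emph{vertices} of $K$ that are optimal
for~\eqref{eq:bil}. The \emph{sharpness} of the instance is
\[
  \gamma(P,Q)=\inf_{p\in K\setminus\ZZ}\frac{f_0(p)}{\dist(p,\ZZ)},
\]
with the distance taken in $\|\cdot\|$. This is a coordinate-free version of
the modulus of weak sharp minima of Burke and Ferris~\cite{BF}. Since $f_0$ is
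affine in each of $x$ and $z$ and has values in $[0,1]$, it is $2$-Lipschitz on
$K$. So $\gamma\le2$. The \emph{gap} $\delta(P,Q)$ is the smallest positive
value of $f_0$ at a vertex of $K$.

\begin{prop}\label{prop:gap}
If~\eqref{eq:bil} has finitely many optimal solutions, then
$\gamma\ge\delta/2>0$. Otherwise $\gamma=0$, and there is a segment of optimal
solutions on which $x$ or $z$ is constant.
\end{prop}

\begin{proof}
If there are infinitely many optimal solutions, one of them lies outside $\ZZ$,
so $\gamma=0$. One of its two components is not a vertex. Since the objective
is linear in that component, we obtain the segment.

Suppose there are finitely many, and write $\ZZ=\{(v_i,w_i)\}$. The $v_i$ are
distinct, and so are the $w_i$, as there would otherwise be an optimal segment.
Write $x=\sum_v\lambda_vv$ and $z=\sum_w\nu_ww$ as convex combinations of
vertices, and let $s=1-\sum_i\lambda_{v_i}\nu_{w_i}$. Then
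$f_0(x,z)\ge\delta s$. Choose $i$ with $\lambda_{v_i}$ maximal. Then
$1-\lambda_{v_i}\le s$ and $\lambda_{v_i}(1-\nu_{w_i})\le s$, so
$1-\nu_{w_i}\le2s$. Hence $\|(x,z)-(v_i,w_i)\|\le2s$.
\end{proof}

The upper bounds will be proved for any full-dimensional polytope
$K\subseteq\R^n$ under the following condition.
\begin{equation}\label{eq:sharp}
\begin{gathered}
  f\text{ is normalized, its zero set }\ZZ=\{p_i\}\text{ in $K$ is finite and
  nonempty,}\\
  \text{and } f\ge\gamma\dist(\cdot,\ZZ)\text{ on }K,\text{ where }0<\gamma\le1 .
\end{gathered}
\end{equation}
Let $u_i(p)=f(p)-B(p-p_i,p-p_i)$ be the linearization of $f$ at $p_i$, and put
$R_{ij}=\|p_i-p_j\|/\gamma$.

\begin{lemma}\label{lem:geo}
Assume~\eqref{eq:sharp}.
\begin{enumerate}
\item $\gamma\|p-p_i\|\le u_i(p)\le1$ on $K$.
\item $R_{ij}\ge1$ for $j\ne i$, and
  $\sum_{j\ne i}R_{ij}^{-n-1}\le2\cdot6^n$ for every $i$.
\item For $j\neq i$ we have $u_i+u_j\ge\gamma^2R_{ij}$ and
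  $|u_j-u_j(p_i)|\le3R_{ij}u_i$ on $K$.
\item If $p\in K$ and $f(p)\le\gamma^2$, then $u_i(p)\le2f(p)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the lower bound, differentiate $f$ at $p_i$ in the direction $p-p_i$.
Moreover, $u_i\le\frac18+\frac12$.

(2) By (1), $0=f(p_j)\ge\gamma\|p_j-p_i\|-\|p_j-p_i\|^2$, so $R_{ij}\ge1$. The
open balls of radius $\gamma/2$ around the $p_j$ are therefore disjoint.
Comparing volumes, at most $(3R)^n$ indices $j$ have $R_{ij}\le R$ when
$R\ge1$. So the sum is at most
$\sum_{l\ge0}(3\cdot2^{l+1})^n2^{-l(n+1)}=2\cdot 6^n$.

(3) Use (1), the triangle inequality, and the identity
$u_j(p)-u_j(p_i)=u_i(p)+2B(p_j-p_i,p-p_i)$.

(4) For the nearest zero $p_i$ we have
$u_i(p)\le f(p)+\|p-p_i\|^2\le f(p)+f(p)^2/\gamma^2$.
\end{proof}

\section{Sum of squares certificates}\label{se:sos}

\subsection{Termination of the hierarchy}

We can now state the main theorem.

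\begin{thm}\label{thm:main}
Let $P\subseteq\R^d$ be a full-dimensional $\HH$-polytope and let $Q$ be a
$\VV$-polytope with $0\in\inter Q$. Then $\tau(P,Q)$ is finite if and only
if~\eqref{eq:bil} has finitely many optimal solutions. In this case,
\[
  \tau(P,Q)\le\frac{C\,d}{\gamma(P,Q)}\le\frac{2C\,d}{\delta(P,Q)} .
\]
\end{thm}

The bound follows from Proposition~\ref{prop:gap} and the next theorem, applied
to $f=f_0/8$ with the constant $\gamma(P,Q)/8$.

\begin{thm}\label{thm:quad}
Let $K\subseteq\R^n$ be a full-dimensional polytope. If $f$
satisfies~\eqref{eq:sharp}, then $f\in\qm_t(K)$ for some $t\le Cn/\gamma$.
\end{thm}

Sections~\ref{se:round}--\ref{se:glue} are devoted to
Theorem~\ref{thm:quad}. The ``only if'' part of Theorem~\ref{thm:main} is
short. Its obstruction is of the same kind as in the observation of Burgdorf,
Scheiderer and Schweighofer~\cite[Section~3]{BSS} that $cx\pm xy$ never lies in
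the quadratic module generated by $x$, $y$ and $1-x-y$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Let $\tau(P,Q)<\infty$. Since the truncated module is closed,
\[
  \mu^*-x^Tz=\sigma_0+\sum_i\sigma_i\,g_i(x)+\sum_j\sigma_j'\,g_j'(z),
\]
where the $g_i$ define $P$, the $g_j'$ define $Q^\circ$, and the multipliers
are sos. Suppose there are infinitely many optimal solutions. Both $P$ and
$Q^\circ$ are full-dimensional, so their roles are symmetric. By
Proposition~\ref{prop:gap} we may thus assume that a line
$\Gamma=\{(x_0+sv,z_0)\mid s\in\R\}$, $v\ne0$, contains an optimal segment.
Every summand vanishes on this segment, and hence on $\Gamma$.

Fix $z\in Q^\circ$ and differentiate at an arbitrary point of $\Gamma$ in the
direction $(0,z-z_0)$. The summands $\sigma_0$ and $\sigma_j'g_j'$ are
nonnegative on $\R^d\times Q^\circ$, so their derivatives are nonnegative. The
derivative of $\sigma_ig_i$ is $g_i$ times that of $\sigma_i$. It is zero,
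because either $g_i$ vanishes on $\Gamma$, or $\sigma_i$ and its gradient do.
Thus $(x_0+sv)^T(z-z_0)\le0$ for all real $s$. This forces $v^T(z-z_0)=0$ for
all $z\in Q^\circ$, so $v=0$, a contradiction.
\end{proof}

\subsection{Rounding and a uniform error bound}\label{se:round}

On the way to Theorem~\ref{thm:quad} we prove the following estimate, which
needs no assumption on the optimal solutions.

\begin{thm}\label{thm:rate}
For all $t\ge2$ we have $\mu(t)-\mu^*\le C\,(d/t)^2(\mu^*-\mu_*)$.
\end{thm}

The key step is to reweight a state so that its value on $f$ is not much
smaller than the value of $f$ at its mean, while its value on a prescribed sos
polynomial stays under control.

\begin{lemma}[Rounding]\label{lem:round}
There is an absolute constant $c_1\ge1$ with the following property. Let $f$ be
normalized, let $S$ be sos, and let $N\ge2$ be an integer. Every state $L$ of
order at least $c_1(N+\deg S)$ has a reweighting $L'=L^q$ with $\deg q\le2N$
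whose mean $\bar p$ satisfies
\[
  f(\bar p)-L'(f)+L'(S)\le c_1\frac{n^2}{N^2}+c_1^{\min(n,N)}L(S).
\]
\end{lemma}

\begin{proof}
After a translation, $0\in K$. Then $|\omega^Tp|\le\|\omega\|_*$ on $K$, so
every state $\Lambda$ satisfies
\begin{equation}\label{eq:prod}
  \Big|\Lambda\Big(\prod_l\omega_l^Tp\Big)\Big|\le\prod_l\|\omega_l\|_* .
\end{equation}
We extend states linearly to complex polynomials.

\smallskip
\emph{Step 1: The kernel.}
Let $A$ be a large absolute constant. For $T\in[N/(2A),N/A]$, to be chosen in
Step~2, put $\beta=An/T$ and
\[
  a_0(\omega)=c\,e^{-\beta\|\omega\|_*},\qquad
  a=\max(a_0-c\,e^{-An},0),\qquad h_0=a_0*a_0,\qquad h=a*a,
\]
where $c>0$ is such that $\int a^2=1$. The function $a$ is even, log-concave,
Lipschitz, and supported in $\{\|\omega\|_*\le T\}$. Almost everywhere,
$\|\nabla a\|\le\beta a_0$. We have $h(0)=1$, and $h$ is log-concave by
Pr\'ekopa's theorem. So $h(\nu/2)^2\ge h(\nu)$, which gives
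\begin{equation}\label{eq:h4}
  \int h^4\ge2^{-n}\int h^2 .
\end{equation}
From $a_0-a\le c\,e^{-An/2}e^{-\beta\|\omega\|_*/2}$ we get
$\|a_0-a\|_1\le2^ne^{-An/2}\|a_0\|_1$. The triangle inequality for
$\|\cdot\|_*$ gives $h_0\ge2^{-n}\|a_0\|_1a_0$. By Young's inequality,
\begin{equation}\label{eq:h0}
  \|h_0-h\|_2\le2\|a_0-a\|_1\|a_0\|_2\le2\cdot4^ne^{-An/2}\|h_0\|_2 .
\end{equation}

For $\omega,y\in\R^n$ define polynomials of degree at most $N$ by
\[
  E_\omega(p)=\sum_{j=0}^N\frac{(\ii\,\omega^Tp)^j}{j!},\qquad
  q_y(p)=(2\pi)^{-n/2}\int a(\omega)e^{-\ii\omega^Ty}E_\omega(p)\,d\omega .
\]
The polynomial $q_y$ is real, and its coefficients are bounded and square
integrable in $y$. For large $A$,
\[
  \eta:=\sum_{j\ge N-1}\frac{(4N/A)^j}{j!}\le2(8e/A)^{N/2}\le A^{-1/2}100^{-N}.
\]
Let $\|\omega\|_*,\|\omega'\|_*\le T$, and let $F$ be a product of at most two
linear forms of dual norm at most $1$. Up to degree $N$, the polynomials
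$E_\omega$ multiply like exponentials. Estimating the remaining terms
by~\eqref{eq:prod} gives
\begin{equation}\label{eq:taylor}
  |\Lambda(FE_\omega E_{\omega'})-\Lambda(FE_{\omega+\omega'})|\le\eta,\qquad
  |\Lambda(E_\omega E_{\omega'}E_{-\omega-\omega'})-1|\le\eta .
\end{equation}
For $\|\nu\|_*\le2T$, Lemma~\ref{lem:calc} gives
$E_\nu\overline{E_\nu}\preceq2$. By Cauchy--Schwarz,
$|\Lambda(FE_\nu)|^2\le2$ and
$|\Lambda(SE_\omega E_{\omega'})|\le2\Lambda(S)$.

Given $\Lambda$ and a polynomial $G$, put $Z_G(y)=\Lambda(q_y^2G)$. This
function is bounded and integrable, with Fourier transform
\begin{equation}\label{eq:ft}
  \widehat Z_G(\nu)=\int e^{\ii\nu^Ty}Z_G(y)\,dy
  =\int a(\omega)a(\nu-\omega)\Lambda(GE_\omega E_{\nu-\omega})\,d\omega .
\end{equation}
Finally, let
\[
  \chi_\Lambda(\nu)=\Lambda(E_\nu),\qquad
  \kappa(\Lambda)=\frac{\int h^2|\chi_\Lambda|^2}{\int h^2}\le2 .
\]

\emph{Step 2: A first reweighting.}
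Put $n_0=\min(n,N)$. We find $T$ and a reweighting $\Lambda$ of $L$, by a
polynomial of degree at most $N$, such that
\begin{equation}\label{eq:first}
  \kappa(\Lambda)\ge36^{-n_0},\qquad\Lambda(S)\le48^{n_0}L(S).
\end{equation}

If $N<n$, take $\Lambda=L$ and write $T=sN/A$. The function $h$ depends on $s$
only through a dilation. After a change of variables, $\kappa(L)$ is therefore
a polynomial in $s$ of degree at most $2N$ with value $1$ at $s=0$. By the
extremal property of Chebyshev polynomials, its maximum on $[\frac12,1]$ is at
least $(3+\sqrt8)^{-2N}\ge36^{-N}$.

If $N\ge n$, take $T=N/A$ and form the functions $Z_G$ from $L$. Draw $y$ with
density proportional to $Z_1$, and let $\Lambda=L^{q_y}$.
By~\eqref{eq:taylor} and~\eqref{eq:ft},
\[
  \EE|\chi_\Lambda(\nu)|\ge\frac{|\widehat Z_{E_\nu}(-\nu)|}{\widehat Z_1(0)}
  \ge\frac{1-\eta}{1+\eta}\,h(\nu),\qquad
  \EE\,\Lambda(S)=\frac{\widehat Z_S(0)}{\widehat Z_1(0)}\le3L(S).
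\]
So $\EE\,\kappa(\Lambda)\ge2^{-n-1}$ by~\eqref{eq:h4}. As $\kappa\le2$, the
event $\kappa(\Lambda)\ge2^{-n-2}$ has probability at least $2^{-n-3}$. It
contains a point $y$ with $\Lambda(S)\le3\cdot2^{n+3}L(S)$,
and~\eqref{eq:first} follows.

\smallskip
\emph{Step 3: A second reweighting.}
Form the functions $Z_G$ from the state $\Lambda$ of Step~2. Write
$\chi=\chi_\Lambda$, $\kappa=\kappa(\Lambda)$ and $H=(2\pi)^{-n}\int h^2$.
Regard linear forms $\alpha,\alpha'$ of dual norm at most $1$ as directions in
the variable $\nu$. Equations~\eqref{eq:prod}, \eqref{eq:taylor}
and~\eqref{eq:ft} give
\[
  \widehat Z_1=h\,(\chi+O(\eta)),\quad
  \widehat Z_\alpha=h\,(-\ii\partial_\alpha\chi+O(\eta)),\quad
  \widehat Z_{\alpha\alpha'}=h\,(-\partial_\alpha\partial_{\alpha'}\chi+O(\eta)).
\]
Here the implied constants do not depend on $A$, and $\chi$ and the displayed
derivatives are $O(1)$ on $\supp h$. Also $|\widehat Z_S|\le2h\Lambda(S)$ and
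$|\widehat Z_1|\le 2h$. Since $\eta/\kappa\le A^{-1/2}(0.36)^N$, Parseval's
identity yields
\begin{equation}\label{eq:mass}
  \int Z_1^2\ge\tfrac12\kappa H,\qquad\int Z_1Z_S\le4H\Lambda(S).
\end{equation}

Now draw $y$ with density proportional to $Z_1^2$. Let $L'=\Lambda^{q_y}$, with
mean $\bar p$. By~\eqref{eq:mass}, $\EE\,L'(S)\le8\Lambda(S)/\kappa$.
By~\eqref{eq:B},
\[
  Z_1^2\,\big(f(\bar p)-L'(f)\big)
  =\sum_{l=1}^n\big(Z_{\alpha_l}Z_{\alpha_l'}-Z_1Z_{\alpha_l\alpha_l'}\big).
\]
Put $\Box=\sum_l\partial_{\alpha_l}\partial_{\alpha_l'}$. The real part of
$\partial_\alpha\chi\,\overline{\partial_{\alpha'}\chi}
+\overline\chi\,\partial_\alpha\partial_{\alpha'}\chi$ is
$\frac12\partial_\alpha\partial_{\alpha'}|\chi|^2$, and $h$ is a compactly
supported $C^2$-function. So Parseval's identity and two integrations by parts
give
\begin{equation}\label{eq:cov}
  \int Z_1^2\,\big(f(\bar p)-L'(f)\big)\,dy
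  =\tfrac12(2\pi)^{-n}\int|\chi|^2\,\Box(h^2)+O(n\eta H).
\end{equation}
The point of this identity is that $\Box(h^2)$ can be bounded pointwise without
a factor depending on $n$. We have $\|\nabla h\|\le\beta h_0$ and,
by~\eqref{eq:B},
\[
  |\Box h(\nu)|=\Big|\int B\big(\nabla a(\omega),\nabla a(\nu-\omega)\big)\,
  d\omega\Big|\le\beta^2h_0(\nu).
\]
Hence $|\Box(h^2)|=|2B(\nabla h,\nabla h)+2h\,\Box h|\le4\beta^2h_0^2$. For
large $A$, \eqref{eq:h0} and $\kappa\ge36^{-n}$ imply
$\|h_0-h\|_2^2\le\frac\kappa4\|h\|_2^2$, so
\[
  \int_{\supp h}h_0^2|\chi|^2\le2\int h^2|\chi|^2+4\|h_0-h\|_2^2
  \le3\kappa\int h^2 .
\]
Dividing~\eqref{eq:cov} by $\int Z_1^2$, we obtain
\[
  \EE\big(f(\bar p)-L'(f)+L'(S)\big)
  \le12\beta^2+O(n\eta/\kappa)+8\Lambda(S)/\kappa .
\]
The first two terms are $O(n^2/N^2)$. The last one is at most
$8(36\cdot48)^{n_0}L(S)$. Some $y$ achieves at most the expected value.
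\end{proof}

\begin{prop}\label{prop:unif}
If $f$ is normalized and $\eps>0$, then $-\eps\preceq f\preceq\frac18+\eps$ at
order $O(1+n/\sqrt\eps)$. For $\eps=n+1$, order $2$ suffices.
\end{prop}

\begin{proof}
Assume $0\in K$. By~\eqref{eq:B} and the identity
\[
  2(1\pm\alpha\alpha')=(\alpha\pm\alpha')^2+(1-\alpha^2)+(1-\alpha'^2),
\]
we have $|B(p,p)|\preceq n$ at order $2$. Since $f-B(p,p)$ is affine with
values in $[-1,\frac98]$ on $K$, the claim for $\eps=n+1$ follows.

Fix $\vartheta>0$ with $c_1(72\vartheta)^2<\frac12$. Suppose that both
relations hold for some $\eps\le n+1$ at order $t$. We show that they hold for
$(1-\vartheta)\eps$ at order $t+O(n/\sqrt\eps)$. Summing a geometric series
then proves the proposition. As $\frac18-f$ is normalized too, it suffices to
treat the lower bound.

Put $Y=(f+\eps)/(1+2\eps)$ and $\eps'=\eps/(1+2\eps)$, so that
$0\preceq Y\preceq1$. If the new lower bound fails, some state $L$ has
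$L(Y)<\vartheta\eps'$. Let $r$ be the power of $3$ with
$\frac1{18}<r^2\vartheta\eps'\le\frac12$, and put
\[
  N=\big\lceil2n\sqrt{c_1/\eps}\,\big\rceil,\qquad j=\min(n,N),\qquad
  X=2Y/\eps',\qquad S=\tfrac\eps2X^{2j}.
\]
Note that $N\ge2$ and $N+jr=O(n/\sqrt\eps)$. By Lemma~\ref{lem:fejer},
$L(k_r(Y))\ge\frac12$ and $(Xk_r(Y))^{2j}\preceq(36\vartheta)^{2j}$. So the
reweighting $\Lambda$ of $L$ by $k_r(Y)^j$ satisfies
$\Lambda(S)\le\frac\eps2(72\vartheta)^{2j}$. Lemma~\ref{lem:round}, applied to
$\Lambda$, yields a state $L'$ with
\[
  f(\bar p)-L'(f)+L'(S)<\tfrac\eps4+\tfrac\eps4 .
\]
But $f(\bar p)\ge0$, and $S-f-\frac\eps2=\frac\eps2(X^{2j}-X+1)$ is sos. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Proposition~\ref{prop:unif} to $f_0/8$. If $t$ exceeds a suitable
absolute constant, we can take $\eps=O(n^2/t^2)$. Otherwise take $\eps=n+1$.
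\end{proof}

\subsection{Certificates near an optimal solution}\label{se:local}

Near a zero of $f$ an additive error is not acceptable. We obtain an error that
vanishes at the zero by applying Proposition~\ref{prop:unif} at every scale.

\begin{prop}\label{prop:local}
There is an absolute constant $c_2\ge1$ such that~\eqref{eq:sharp} implies, for
every $i$,
\[
  f\succeq\tfrac12u_i-c_2u_i^2/\gamma^2\qquad\text{at order }O(n/\gamma).
\]
\end{prop}

The proof, and also the next subsection, will use the following lemma.

\begin{lemma}\label{lem:retract}
Let $u$ and $g$ be affine with $|g|\le u\le1$ on $K$. Then, at order $O(r)$,
\[
  |r^2k_r(u)g|\preceq1\qquad\text{and}\qquad(r^2k_r(u)g)^2\preceq2r^2u .
\]
\end{lemma}

\begin{proof}
Since $k_r$ is a square, $Y_\pm=\frac12r^2k_r(u)(u\pm g)\succeq0$. Their sum
$r^2u\,k_r(u)$ is $\preceq1$ and $\preceq r^2u$. Hence $|Y_+-Y_-|\preceq1$ and
$Y_\pm^2\preceq Y_\pm$. Finally,
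$(Y_+-Y_-)^2\preceq2Y_+^2+2Y_-^2\preceq2r^2u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Assume $p_i=0$ and write $u=u_i$, so that $f=u+B(p,p)$. We show that for every
$D\ge1$,
\begin{equation}\label{eq:local}
  |\gamma^2B(p,p)|\preceq c_2\big(u^2+(n/D)^2u\big)\qquad\text{at order }O(D).
\end{equation}
The choice $D=\sqrt{2c_2}\,n/\gamma$ then gives the claim.

For a power $r\le D$ of $3$, consider the polynomial map
$\pi_r(p)=\gamma r^2k_r(u(p))\,p$, of degree at most $r$. By
Lemmas~\ref{lem:geo}(1) and~\ref{lem:retract}, every linear form with
$\|\alpha\|_*\le1$ satisfies
\begin{equation}\label{eq:pi}
  |\alpha(\pi_r)|\preceq1,\qquad\alpha(\pi_r)^2\preceq2r^2u .
\end{equation}
The polytope $K-K$ is defined by inequalities $1-\alpha\ge0$ with such forms
$\alpha$, and $(1+B(\xi,\xi))/16$ is normalized on it.
Proposition~\ref{prop:unif} gives $|B(\xi,\xi)|\preceq1+16(nr/D)^2$ with
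respect to $K-K$, at order $O(D/r)$. Substitute $\xi=\pi_r(p)$ in these two
certificates and use~\eqref{eq:pi}. With respect to $K$ and at order $O(D)$,
this yields
\begin{equation}\label{eq:scale}
  |\gamma^2k_r(u)^2B(p,p)|\preceq\eps_r:=r^{-4}+16\,(n/D)^2r^{-2}.
\end{equation}

Let $R$ be the largest power of $3$ with $R\le D$, and put $b_r=1-k_r^2$. Since
$b_1=0$,
\begin{equation}\label{eq:tele}
  1=(1-b_R^4)+\sum_{r<R}(b_{3r}^4-b_r^4),
\end{equation}
where $r$ runs over powers of $3$. By Lemma~\ref{lem:fejer}(2),
$b_{3r}^4-b_r^4=k_r^2\,v_r\,w_r$ with
\[
  v_r=\big(1-(1-\tfrac43r^2s\,k_r)^4\big)(b_{3r}+b_r),\qquad
  w_r=b_{3r}^2+b_r^2 .
\]
On $[0,1]$, both $v_r(s)$ and $w_r(s)$ are $O(\min(1,r^2s)^2)$. Splitting the
sum at $r^2s=1$, we get
\[
  \sum_{r<R}\eps_r\big(v_r(s)^2+w_r(s)^2\big)=O\big(s^2+(n/D)^2s\big)
  \qquad\text{on }[0,1].
\]
Evaluate~\eqref{eq:tele} at $u$, multiply by $\gamma^2B(p,p)$, and apply a
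state $L$. By~\eqref{eq:scale} and Lemma~\ref{lem:calc}, the terms with $r<R$
contribute in absolute value at most
\[
  \sum_{r<R}\eps_r\|v_r(u)\|_L\|w_r(u)\|_L=O\big(L(u^2)+(n/D)^2L(u)\big).
\]
For the remaining term, write $1-b_R^4=k_R^2w$ with $w=(1+b_R)(1+b_R^2)$, so
that $|w|\le4$ on $[0,1]$. By~\eqref{eq:B} and~\eqref{eq:pi}, its contribution
is at most
\[
  R^{-4}\sum_{l=1}^n\big|L\big(\alpha_l(\pi_R)\alpha_l'(\pi_R)w(u)\big)\big|
  \le8nR^{-2}L(u)\le72\,nD^{-2}L(u).
\]
As $L$ was arbitrary, \eqref{eq:local} follows.
\end{proof}

\subsection{From local to global certificates}\label{se:glue}

We glue the certificates of Proposition~\ref{prop:local} with polynomials that
interpolate at the zeros and nearly form a partition of unity near them. The
gluing error is exponentially small in $n$ near the zeros, and this compensates
for the factor $c_1^n$ in the rounding lemma.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
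Put $\theta=\gamma^2$ and $m=n+3$, and let $\vartheta>0$ be a sufficiently
small absolute constant. Choose powers $r,\tilde r$ of $3$ such that
$\lambda=r^{-2}$ and $\tilde\lambda=\tilde r^{-2}$ satisfy
\[
  \vartheta\theta/9<\lambda\le\vartheta\theta,\qquad
  \vartheta\lambda/9<\tilde\lambda\le\vartheta\lambda .
\]
Write $k=k_r$ and $\tilde k=k_{\tilde r}$. The polynomial
\[
  \Pi(y)=m\binom{2m-1}{m}\int_0^ys^{m-1}(1-s)^{m-1}\,ds
\]
increases from $0$ to $1$ on $[0,1]$. There it satisfies
\begin{equation}\label{eq:Pi}
  1-\Pi(y)=\Pi(1-y),\qquad\Pi(y)\le(4y)^m,\qquad\Pi'(y)\le8^my^{m-1}.
\end{equation}
To each zero $p_i$ we attach a flat bump and a narrower one,
\[
  \psi_i=\Pi(k(u_i)),\qquad\rho_i=\tilde k(u_i)^m .
\]
Both have degree $O(n/\gamma)$, and all relations below hold at order
$O(n/\gamma)$.

\smallskip
\emph{Step 1: Interpolation.}
Let $i\ne j$ and $F=k(u_i)k(u_j)q$. By Lemma~\ref{lem:geo}(3), every state $L$
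satisfies
$\theta R_{ij}\|F\|_L\le\|(u_i+u_j)F\|_L\le2\lambda\|q\|_L$. The same argument
works with $\tilde k(u_i)$ in place of $k(u_i)$. Hence
\begin{equation}\label{eq:orth}
  \|k(u_i)k(u_j)q\|_L,\ \|\tilde k(u_i)k(u_j)q\|_L
  \ \le\ (2\vartheta/R_{ij})\,\|q\|_L .
\end{equation}
Put $a_{ij}=(32\vartheta/R_{ij})^m$ for $i\ne j$, and $a_{ii}=1$. For small
$\vartheta$, Lemma~\ref{lem:geo}(2) gives $\sum_{j\ne i}a_{ij}\le\frac12$.
By~\eqref{eq:Pi} and~\eqref{eq:orth},
$\|\psi_i\psi_jq\|_L\le a_{ij}\|q\|_L$. As in Cotlar's almost orthogonality
lemma, $\Sigma=\sum_i\psi_i^2$ therefore satisfies
\[
  L(\Sigma)^2\le L(\Sigma^2)
  \le\sum_{i,j}a_{ij}\|\psi_i\|_L\|\psi_j\|_L\le2L(\Sigma).
\]
So $\Sigma\preceq2$.

For $i\neq j$ we have $u_j(p_i)\ge\theta R_{ij}$, so
$k(u_j(p_i))\le\vartheta/R_{ij}$ and $0\le\psi_j(p_i)\le a_{ij}$. Also
$\psi_i(p_i)=1$. The matrix $(\psi_i(p_j))_{i,j}$ thus has an inverse $M$ whose
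absolute row sums, absolute column sums and spectral norm are at most $2$. The
polynomial $\ell_i=\sum_jM_{ij}\psi_j$ equals $1$ at $p_i$ and vanishes at the
other zeros. Moreover $|\ell_i|\preceq2$ and
$\sum_i\ell_i^2\preceq4\Sigma\preceq8$. Define
\[
  \phi_i=\ell_i\psi_i,\qquad\Psi=1-\sum_i\phi_i^2,\qquad
  W=\Psi^2+\sum_i\ell_i^2(1-\psi_i)^2,\qquad U=\sum_i\phi_i^2u_i .
\]
Then $|\phi_i|\preceq2$, $|\Psi|\preceq7$ and $W\preceq57$. Each square in $W$
vanishes on $\ZZ$.

\smallskip
\emph{Step 2: Gluing.}
For $s\in[0,1]$ and $y=\Pi(k(s))$ we claim that
\[
  y^2\big(\tfrac14s-c_2s^2/\theta\big)+\theta(1-y)^2\ge0 .
\]
This is clear for $s\le\theta/(4c_2)$. For larger $s$ we have
$k(s)\le4c_2\vartheta\le\frac18$. Then $y\le4k(s)\le\frac12$ and
$sy\le4\vartheta\theta$, so the left side is at least
$\theta(\frac14-16c_2\vartheta^2)\ge0$. With Proposition~\ref{prop:local} we
obtain
\[
  \phi_i^2f\succeq\tfrac14\phi_i^2u_i-\theta\,\ell_i^2(1-\psi_i)^2 .
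\]
Sum over $i$ and add $\Psi f\succeq-\theta\Psi^2-f^2/\theta$. This gives
\begin{equation}\label{eq:glue}
  f+f^2/\theta\succeq\tfrac14U-\theta W .
\end{equation}

\emph{Step 3: The error near a zero.}
We show that for every $i$,
\begin{equation}\label{eq:near}
  \rho_i^2(\phi_i-1)^2\preceq\eta^2u_i/\theta,\qquad
  \rho_i^2W\preceq\eta^2u_i/\theta,
\end{equation}
where $\eta=(C\vartheta)^n$ and $C$ does not depend on $\vartheta$. Fix $i$ and
a state $L$. Write
\[
  [F]=\|\rho_i\,(F-F(p_i))\|_L,\qquad \omega=(L(u_i)/\theta)^{1/2}.
\]
By~\eqref{eq:Pi} and Lemma~\ref{lem:fejer}(1), on $[0,1]$ we have
\[
  \tilde k(s)^{2m}\big(1-\Pi(k(s))\big)^2\le\big(4s\tilde k(s)/\lambda\big)^{2m}
  \le(4\vartheta)^{2m-1}\,4s/\lambda\le144\,(4\vartheta)^{2m-2}s/\theta .
\]
So $[\psi_i]\le12(4\vartheta)^{m-1}\omega$.

Now let $j\ne i$. Put $R=R_{ij}$, $s_0=u_j(p_i)$ and $g=u_j-s_0$. Since
$k(s_0)\le\vartheta/R$ and $|k'|\le1/\lambda$, the mean value theorem gives, on
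$[0,1]$,
\[
  \big(\Pi(k(s))-\Pi(k(s_0))\big)^2
  \le64^m\lambda^{-2}\big(k(s)^{2m-2}+(\vartheta/R)^{2m-2}\big)(s-s_0)^2 .
\]
Substitute $s=u_j$, multiply by $\rho_i^2$, and apply~\eqref{eq:orth} $m-1$
times. This yields
\[
  [\psi_j]^2\le2\cdot64^m\lambda^{-2}(2\vartheta/R)^{2m-2}\,
  \|\tilde k(u_i)g\|_L^2 .
\]
By Lemmas~\ref{lem:geo}(3) and~\ref{lem:retract},
$\|\tilde k(u_i)g\|_L^2\le18R^2\tilde\lambda L(u_i)$. As
$\tilde\lambda/\lambda^2\le9/\theta$, we get
$[\psi_j]\le18\cdot8^m(2\vartheta)^{m-1}R^{-n-1}\omega$.
Lemma~\ref{lem:geo}(2) now shows that
\[
  \sigma:=\sum_j[\psi_j]\le\tfrac1{10}(C\vartheta)^n\omega ,
\]
where the sum includes $j=i$.

The seminorm $[\,\cdot\,]$ satisfies $[FG]\le c\,[F]+|F(p_i)|\,[G]$ whenever
$|G|\preceq c$. The column sums of $M$ give $\sum_j[\ell_j]\le2\sigma$.
Consequently,
\[
  \sum_j[\phi_j]\le3\sigma,\qquad\sum_j[\ell_j(1-\psi_j)]\le3\sigma,\qquad
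  [\Psi]\le3\sum_j[\phi_j]\le9\sigma .
\]
So $L(\rho_i^2(\phi_i-1)^2)\le9\sigma^2$ and $L(\rho_i^2W)\le90\sigma^2$, which
proves~\eqref{eq:near}. We now fix $\vartheta$ so small that, in addition to
the earlier requirements,
\begin{equation}\label{eq:eta}
  4^{m+3}c_1^n\eta^2\le1\qquad\text{for all }n\ge1.
\end{equation}

\emph{Step 4: The error elsewhere.}
Put $\eps=\tilde\lambda/12$, so that $\theta/\eps=O(1)$, and let
\[
  S=4^{m+1}\sum_i\rho_i^2\phi_i^2+(f/\eps)^{2n}.
\]
We claim that $4c_1^nS\succeq1$. Otherwise some state $L$ has $4c_1^nL(S)<1$.
Apply Lemma~\ref{lem:round} to $4\eps S$, with
$N=\lceil n\sqrt{c_1/\eps}\,\rceil=O(n/\gamma)$. We obtain a state $L'$ whose
mean $\bar p$ satisfies
\[
  f(\bar p)-L'(f)+4\eps L'(S)<2\eps .
\]
Since $f\preceq\eps(1+S)$, it follows that $f(\bar p)+3\eps L'(S)<3\eps$. Hence
$L'(S)<1$ and $f(\bar p)<3\eps\le\theta$. By Lemma~\ref{lem:geo}(4), some $i$
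has $L'(u_i)=u_i(\bar p)\le\tilde\lambda/2$. Then
$L'(\tilde k(u_i))\ge\frac12$, so $\|\rho_i\|_{L'}\ge2^{-m}$. On the other
hand, \eqref{eq:near} and~\eqref{eq:eta} give
$\|\rho_i(\phi_i-1)\|_{L'}\le\eta\le2^{-m-1}$. So
$\|\rho_i\phi_i\|_{L'}\ge2^{-m-1}$ and $L'(S)\ge1$. This contradiction proves
the claim.

Multiply the claim by the sos polynomial $W$. With~\eqref{eq:near},
\eqref{eq:eta} and $W\preceq57$, we get
\[
  W\preceq4c_1^nSW\preceq\frac{U}{4\theta}+228\,c_1^n(f/\eps)^{2n}.
\]
Together with~\eqref{eq:glue}, this shows that
$f+f^2/\theta+228\,c_1^n\theta(f/\eps)^{2n}\succeq0$. As $2n-1\ge n$, there is
an absolute constant $c_3\ge1$ such that
\begin{equation}\label{eq:X}
  X+X^2+X^{2n}\succeq0,\qquad\text{where }X=c_3f/\theta .
\end{equation}

\emph{Step 5: Removing the higher powers.}
Let $\hat r$ be the least power of $3$ with $\hat r^2\ge44c_3/\theta$, and let
$G(\xi)=k_{\hat r}(\theta\xi/c_3)^{2n}$. This is a square of degree
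$O(n/\gamma)$. By Lemma~\ref{lem:fejer}(3),
\[
\begin{aligned}
  G(\xi)(1+\xi+\xi^{2n-1})&\le(1+4\xi)^{-2n}(1+\xi+\xi^{2n-1})\le1
    &&\text{for }0\le\xi\le c_3/\theta,\\
  G(\xi)(1+\xi+\xi^{2n-1})&\ge(1+4|\xi|)(1-2|\xi|)\ge1
    &&\text{for }-\tfrac14\le\xi\le0 .
\end{aligned}
\]
So $\xi\ge G(\xi)(\xi+\xi^2+\xi^{2n})$ on $[-\frac14,c_3/\theta]$. By
Proposition~\ref{prop:unif}, $-\frac14\preceq X\preceq c_3/\theta$ at order
$O(n/\gamma)$. Lemma~\ref{lem:calc} and~\eqref{eq:X} finally give
\[
  X\succeq G(X)\,(X+X^2+X^{2n})\succeq0
\]
at order $O(n/\gamma)$. This proves Theorem~\ref{thm:quad}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Lower bounds and examples}

Theorems~\ref{thm:main} and~\ref{thm:rate} are optimal in the following sense.

\begin{thm}\label{thm:lower}
Let $d\ge2$.
\begin{enumerate}
\item For every $0<\gamma_0\le\frac1{16}$ there are rational polytopes
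  $P\subseteq Q$ in $\R^d$ with $\mu^*=1$, $\gamma(P,Q)\ge\gamma_0$ and
  $\tau(P,Q)\ge d/(64\gamma_0)$.
\item For every $t\ge d$ there are rational polytopes $P\subseteq Q$ in $\R^d$
  with $\mu(t)-\mu^*\ge\frac1{96}(d/t)^2(\mu^*-\mu_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $|\cdot|$ be the Euclidean norm and let $0<\varrho\le\frac12$. Choose a
maximal set $V$ of rational unit vectors with pairwise distances at least
$\varrho$. Put $P=\conv V$ and $Q=P^\circ$, so that $K=P\times P$. Rational
points are dense in the sphere, so every unit vector is within $\varrho$ of
$V$. Hence $P$ contains the ball of radius $b=1-\varrho^2/2$ around $0$. We
have $\mu^*=1$, $\mu_*\ge-1$ and $\ZZ=\{(v,v)\mid v\in V\}$.

Write $(x,z)\in K$ as $(\EE v,\EE w)$ with independent random elements $v,w$ of
$V$, and let $s=\EE|v-w|$. Then
\[
  1-x^Tz=\tfrac12\EE|v-w|^2\ge\tfrac12\varrho s .
\]
Some $w_0\in V$ has $\EE|v-w_0|\le s$, and then $\EE|w-w_0|\le2s$. Since $P-P$
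contains the Euclidean unit ball, $\dist((x,z),\ZZ)\le2s$. Therefore
$\gamma(P,Q)\ge\varrho/8$.

To bound $\mu(t)$ from below we use the uncertainty principle on the sphere
(cf.~\cite{NW}), whose short proof we include. Integrals, gradients and the
Laplacian refer to the unit sphere with its uniform probability measure. Let
$\deg q\le t-1$ and $\int q^2=1$. Let $g$ be a linear form of Euclidean norm
one, and put $\lambda=\int q^2g$. We have $-\Delta g=(d-1)g$,
$|\nabla g|^2=1-g^2$ and, by expansion in spherical harmonics,
$\int|\nabla q|^2\le(t-1)(t+d-3)$. Also $\int q^2g^2\ge\lambda^2$. Thus
\[
  (d-1)^2\lambda^2=\Big(2\int q\,\nabla q\cdot\nabla g\Big)^2
  \le4(t-1)(t+d-3)(1-\lambda^2).
\]
It follows that $\lambda^2\le1-\kappa_t^2$, where $\kappa_t=(d-1)/(2t+d-3)$.

Put $R=b/\sqrt{1-\kappa_t^2}$ and $L(F)=\int F(R\xi,R\xi)\,d\xi$. For every
$q(x,z)$ of degree at most $t-1$ with $L(q^2)=1$, the vector
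$L(q^2x)=L(q^2z)$ has length at most $b$, so it lies in $P$. Hence $L$ is
nonnegative on $\qm_t(K)$, and
\[
  \mu(t)\ge L(x^Tz)=R^2\ge\frac{1-\varrho^2}{1-\kappa_t^2}.
\]
An exact step must therefore have $\kappa_t\le\varrho$, which implies
$t\ge d/(8\varrho)$. Part (1) follows with $\varrho=8\gamma_0$. For (2), take
$\varrho=\kappa_t/2$. Then $\mu(t)-1\ge\frac34\kappa_t^2$, and
$\kappa_t\ge d/(6t)$.
\end{proof}

Our results also describe the inclusions that the hierarchy can certify at all.

\begin{cor}\label{cor:contain}
Let $P\subseteq Q$. Some step of the hierarchy certifies this inclusion if and
only if every point of $P\cap\partial Q$ is a vertex of $P$ and lies in the
relative interior of a facet of $Q$.
\end{cor}

\begin{proof}
If $P\cap\partial Q=\emptyset$, then $\mu^*<1$ and Theorem~\ref{thm:rate}
applies. Otherwise $\mu^*=1$. The optimal solutions are then the pairs $(x,z)$
with $x\in P\cap\partial Q$ and $z$ in the face of $Q^\circ$ dual to the
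smallest face of $Q$ containing $x$. There are finitely many of them exactly
under the stated condition. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For $d\ge2$ and $P=Q$, no step certifies $P\subseteq Q$. In particular, this
holds for the $\HH$-cube in the $\VV$-cube, a case left undecided
in~\cite[Example~4.9]{KT}. Neither of the two planar inclusions
in~\cite[Example~4.13]{KT} is ever certified. In the first one an edge of $P$
lies in the boundary of the outer polygon, and in the second one the two
polygons share a vertex.
\end{example}

\section{Open questions}\label{se:open}

We have determined the worst-case exact order in terms of the dimension and the
sharpness. In terms of the gap $\delta$ our bounds do not match.
Theorem~\ref{thm:main} gives $O(d/\delta)$. The instances in the proof of
Theorem~\ref{thm:lower} have $\delta\ge\varrho^2/4$ and give
$\Omega(d/\sqrt\delta)$. Is the latter the true order?

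Those instances have a large number of facets. How much can the bound
$O(d/\gamma)$ be improved if the numbers of facets of $P$ and of vertices of
$Q$ are polynomial in $d$?

Finally, the obstruction in Theorem~\ref{thm:main} uses that constraints of $P$
are never multiplied by constraints of $Q^\circ$. Which further inclusions can
be certified if such products are allowed, and at which order?

\end{document}
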